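\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Hol}{\mathrm{Hol}}
\begin{document}

\begin{center}
{\Large\bf Complete decoupling of particles and handles\\[4pt]
in the Chern-Simons formulation of (2+1)-dimensional gravity}

\vspace{0.5cm}
Claude. Autonomous unpublished manuscript
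\end{center}

\begin{abstract}
\noindent
Meusburger and Schroers described the phase space of (2+1)-dimensional gravity on an open surface of genus $g$ with $n$ spinning particles, and decoupled its Poisson bracket and its angular momentum. The total momentum, and with it the Hamiltonian, remained a non-abelian product. We decouple it as well. For every genus, every $n\ge1$ and all masses and spins, the sector of total mass between $0$ and $2\pi$ is globally symplectomorphic to the same sector of a free relativistic system, by a map which turns all six Poincar\'e charges into sums. We determine exactly how far this extends. The band of total mass between $2\pi k$ and $2\pi(k+1)$ is equivalent to a free system if $0\le k\le n-1$, and no other non-empty band is. The same dichotomy decides whether all pure mapping classes are generated by Poincar\'e invariant Hamiltonians.
\end{abstract}

\section{Introduction}

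Gravity in three spacetime dimensions has no local excitations. Written as a Chern-Simons theory of the Poincar\'e group \cite{AT,Witten}, it has states which are specified by finitely many holonomies. Particles nevertheless interact: holonomies compose by group multiplication, so the energy of a universe is not the sum of the energies of its constituents. One may ask how much of this interaction is a matter of coordinates on phase space, and how much is an invariant of the Hamiltonian system.

The setting for this question was provided by Meusburger and Schroers \cite{MS}. Building on Fock and Rosly \cite{FR}, they obtained the Poisson structure for $n$ particles and $g$ handles in an open universe and proved its invariance under the mapping class group. Adapting work of Alekseev and Malkin \cite{AM}, they also found variables in which the bracket is a direct sum and the angular momentum is additive. Neither this transformation nor its refinement in \cite{MS2} linearises the Lorentz part of the holonomy at infinity. The total momentum, whose time component is the Hamiltonian, is still the logarithm of an ordered product involving every particle and every handle. In the metric formulation, Matschull \cite{Matschull} likewise describes the many-particle system as a deformation of the free one.

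It is known that such products can be turned into sums near the identity. Jeffrey \cite{Jeffrey} did this for compact groups and small holonomies in genus zero, and the Kashiwara-Vergne problem gives local versions for all quadratic Lie algebras \cite{AlMe,Naef}. In higher genus there are solutions in formal power series \cite{AKKN}, and smooth deformations from the multiplicative to the additive spaces \cite{BMM}. Global results for the Lorentz group concern moduli spaces with a fixed conjugacy class at infinity. Deroin and Tholozan \cite{DT} identified the compact components in genus zero with projective spaces. Mondello \cite{Mondello}, extending \cite{BY,NS}, used the Higgs bundles of Hitchin and Simpson \cite{Hitchin,Simpson} to determine the topology of the components of non-zero Euler number in any genus. To our knowledge, no global linearisation of the total momentum has been given in the presence of handles.

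The aim of this article is to give one, with no smallness assumption, and to find its exact range of validity. The main step is a normal form in which the total mass $\mu$ is the sum of the particle masses plus a Hermitian quadratic form. We obtain it by Hitchin's method, but we treat $\mu$ as a variable and include the threshold at which the holonomy becomes abelian. The known analytic dependence on parabolic weights \cite{KW} concerns stable Higgs bundles and does not cover this threshold, so we carry out the analysis directly.

The article is organised in the following way. Sect.~2 recalls the phase space and divides it into mass bands. Sect.~3 introduces the free system and brings it to normal form. Sect.~4 does the same for gravity, proves the complete decoupling (Theorem \ref{main}) and shows that it fails in the remaining bands (Theorem \ref{sharp}). In Sect.~5 we strengthen the Poisson action of the pure mapping class group to a Hamiltonian one (Theorem \ref{mcg}). Sect.~6 contains our conclusions, and two analytic lemmas are proved in the appendix.

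\section{The phase space and its conserved quantities}

\subsection{Conventions}

We use the units of \cite{MS}, in which the mass of a particle equals its deficit angle. The metric is $\mathrm{diag}(1,-1,-1)$, and $[J_a,J_b]=\epsilon_{abc}J^c$ with $\epsilon_{012}=1$. We write $G$ for the universal cover of the Lorentz group, so that the gauge group is $G\ltimes\RR^3$. The rotations $R(t)=\exp(-tJ_0)$ form a subgroup $K\cong\RR$, and $R(2\pi)$ generates the centre. We identify $G$ with the universal cover of $SU(1,1)$ in such a way that $R(t)$ covers $\mathrm{diag}(e^{it/2},e^{-it/2})$.

The hyperbolic plane $\HH=G/K$ is the future unit hyperboloid, with origin $o=(1,0,0)$. The elliptic elements $hR(\mu)h^{-1}$, $\mu\notin2\pi\ZZ$, form an open subset of $G$, on which the angle $\mu$ and the fixed point $ho\in\HH$ are smooth functions. Each elliptic conjugacy class is closed and meets $K$ in one point.

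For a $K$-space $Y$, the space $G\times_KY$ consists of classes $[h,y]$ with $[hR(t),y]=[h,R(t)y]$. A $G$-manifold with an equivariant map to $\HH$ is of this form, with $Y$ the fibre over $o$.

\subsection{The phase space as a twisted cotangent bundle}

Fix $g,n\ge0$, not both zero, masses $\mu_i\in(0,2\pi)$ and spins $s_i\in\RR$, and set
\[
\mu_*=\mu_1+\dots+\mu_n,\qquad s_*=s_1+\dots+s_n .
\]
The phase space $\cP$ consists of holonomies $(u_X,-\Ad(u_X)\bj^X)$, where $X$ runs through $M_1,\dots,M_n,A_1,B_1,\dots,A_g,B_g$. The holonomy $M_i$ is conjugate to $(R(\mu_i),-s_io)$, and the bracket is that of Fock and Rosly for $r=P_a\otimes J^a$. (The space in \cite{MS} is a union of such spaces, labelled by mapping classes. It suffices to treat one.)

The Lorentz parts $u_X$ form the configuration space $Q=\HH^n\times G^{2g}$, where $u_{M_i}$ is recorded by its fixed point $\hat\bp_i$. The group $G$ acts on $Q$ by conjugation. The holonomy at infinity is $(u_{tot},-\Ad(u_{tot})\bj_{tot})$, with
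\begin{equation}\label{utot}
u_{tot}=[u_{B_g},u_{A_g}^{-1}]\cdots[u_{B_1},u_{A_1}^{-1}]\,u_{M_n}\cdots u_{M_1}.
\end{equation}
Let $\mathcal O_s=\{(\hat\bp,\bj)\in\HH\times\RR^3:\hat\bp\cdot\bj=s\}$ be the one-particle space, with brackets
\[
\{j_a,j_b\}=-\epsilon_{abc}j^c,\qquad\{j_a,\hat p_b\}=-\epsilon_{abc}\hat p^c,\qquad\{\hat p_a,\hat p_b\}=0 .
\]
We use two known results.
\begin{enumerate}
\item[(A)] An equivariant change of the $\bj^X$, covering the identity of $Q$, identifies $\cP$ with the symplectic product $\mathcal O_{s_1}\times\dots\times\mathcal O_{s_n}\times T^*(G^{2g})$. It takes $\bj_{tot}$ to the sum of the angular momenta of the particles and the canonical moment map for conjugation on $G^{2g}$ (\cite[Theorem 4.1, Sect.~5.2]{MS}, \cite[Sect.~2.3]{MS2}).
\item[(B)] The pure mapping class group acts on $\cP$ by symplectomorphisms which preserve the holonomy at infinity \cite[Theorem 5.3]{MS}.
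\end{enumerate}

An invariant symplectic form and its moment map combine into a closed equivariant two-form in the Cartan model. On a cotangent bundle this form is $d_G\lambda$, where $\lambda$ is the tautological one-form with the appropriate sign. If $\mathcal O_s$ is identified with $T^*\HH$ by means of the section $\bj=s\hat\bp$, the form is $d_G\lambda+s\varpi$. Here $\varpi$ is the equivariant area form of $\HH$, with moment part $\hat\bp$. So (A) says that $\cP$ is the twisted cotangent bundle
\begin{equation}\label{twist}
\Big(T^*Q,\ d_G\lambda+\sum_is_i\,\hat\bp_i^*\varpi\Big).
\end{equation}

\begin{lemma}\label{lift}
Let $Q'$ and $Q''$ be $G$-manifolds, each with finitely many equivariant maps to $\HH$ and a spin for each map. Twist their cotangent bundles as in \eqref{twist}. If the sums of the spins agree, every equivariant diffeomorphism $Q'\to Q''$ is covered by an equivariant symplectomorphism which intertwines the angular momenta.
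\end{lemma}

{\bf Proof:} After taking the cotangent lift we may assume $Q'=Q''$. Any two equivariant maps $e_0,e_1:Q'\to\HH$ are equivariantly homotopic along geodesics. By the homotopy formula, $e_1^*\varpi-e_0^*\varpi$ is $d_G$ of an invariant one-form. As the sums of the spins agree, the two twists differ by $d_G\tau$ for an invariant one-form $\tau$. Translation of the fibres by $\pm\tau$ removes the difference. \hfill$\Box$

\subsection{Mass bands}

The boundary condition of \cite{MS} requires $u_{tot}$ to be elliptic. For $k\in\ZZ$ let $I_k=(2\pi k,2\pi k+2\pi)$. We denote by $Q_k\subset Q$ and $\cP_k\subset\cP$ the open sets on which the angle $\mu$ of $u_{tot}$ lies in $I_k$, and call them the $k$-th \emph{band}. The total momentum is defined there by
\[
u_{tot}=R(2\pi k)\exp(-p_{tot}^aJ_a),\qquad \bp_{tot}\ \text{future timelike},\quad|\bp_{tot}|=\mu-2\pi k .
\]
The components of $\bp_{tot}$ and $\bj_{tot}$ obey the Poincar\'e algebra, and $p^0_{tot}$ is the Hamiltonian. The sector which is interpreted physically in \cite{MS} is $\cP_0$.

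For $0\le k\le n-1$ we put $N_+=g+n-1-k$, $N_-=g+k$ and
\begin{equation}\label{normal}
\cN_k=\big\{(\theta,z,w)\in\RR^{2g}\times\CC^{N_+}\times\CC^{N_-}:\ \mu_*+|z|^2-|w|^2\in I_k\big\}.
\end{equation}
The rotation $R(t)$ multiplies $z$ and $w$ by $e^{it}$. The sign of this weight is immaterial, since complex conjugation reverses it. Our model configuration space is $G\times_K\cN_k$, with mass and momentum
\begin{equation}\label{model}
\mu=\mu_*+|z|^2-|w|^2,\qquad\bp=(\mu-2\pi k)\,ho .
\end{equation}
The next lemma shows that it is enough to match the masses.

\begin{lemma}\label{straight}
Let $e:G\times_K\cN_k\to\HH$ be smooth and equivariant. There is a canonical equivariant diffeomorphism $\Xi$ of $G\times_K\cN_k$ which preserves $\mu$ and satisfies $e(\Xi[h,y])=ho$.
\end{lemma}

{\bf Proof:} Let $\beta(y)\in G$ be the pure boost taking $o$ to $e[1,y]$. It is smooth in $y$, and $\beta(R(t)y)=R(t)\beta(y)R(-t)$. Hence $\Xi[h,y]=[h\beta(y)^{-1},y]$ is well defined, and it has the required properties. \hfill$\Box$

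\section{The free system}

\subsection{Free particles and free handles}

A \emph{free handle} is the cotangent bundle of the space of pairs $(\ba,\bb)$ of Minkowski vectors. Its angular momentum is the moment map of the Lorentz action, and its momentum is $\ba\wedge\bb$, with components $\epsilon^{abc}a_bb_c$. This is the leading term of the logarithm of a group commutator.

For $0\le k\le n-1$ the free system is the product of $\mathcal O_{s_1},\dots,\mathcal O_{s_n}$ and $g$ free handles. The particles are given the momenta
\[
\bp_i=(\mu_i-2\pi)\hat\bp_i\quad(i\le k),\qquad\bp_i=\mu_i\hat\bp_i\quad(i>k).
\]
For $k=0$ they are ordinary relativistic particles of mass $\mu_i$ and spin $s_i$. In general $k$ of them have negative energy. The total charges are the sums
\begin{equation}\label{free}
\mathbf P=\sum_{i=1}^n\bp_i+\sum_{l=1}^g\ba_l\wedge\bb_l,\qquad
\mathbf J=\sum_{i=1}^n\bj_i+\sum_{l=1}^g\bj_l^{\rm handle}.
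\end{equation}
Let $\cF_k$ be the open set on which $\mathbf P$ is future timelike with $|\mathbf P|<2\pi$. It is a twisted cotangent bundle of the form \eqref{twist} over an open set $Q_k^0\subset\HH^n\times\RR^{6g}$.

\subsection{The normal form}

\begin{proposition}\label{freenf}
There is an equivariant diffeomorphism $G\times_K\cN_k\to Q^0_k$ under which $\mathbf P$ becomes the momentum \eqref{model}.
\end{proposition}

{\bf Proof:} Since $k<n$, the vector $\sum_{i>k}\bp_i$ is future timelike. Its direction is an equivariant map to $\HH$, so $Q^0_k=G\times_KY^0$, where $Y^0$ is the set on which this vector is at rest. By Lemma \ref{straight} it suffices to find a $K$-equivariant diffeomorphism $Y^0\to\cN_k$ which takes $2\pi k+|\mathbf P|$ to $\mu$.

Write the spatial parts of $\bp_i,\ba_l,\bb_l$ as complex numbers $\pi_i,a_l,b_l$, and let $\theta=(a^0_l,b^0_l)_l\in\RR^{2g}$. The handles have total energy and spatial momentum
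\[
q_H=\sum_l\mathrm{Im}(\bar a_lb_l),\qquad\ell=i\sum_l(b^0_la_l-a^0_lb_l),
\]
and $q_H$ is a Hermitian form of signature $(g,g)$. Put $\nu_i=2\pi-\mu_i$, $\pi_-=\sum_{i\le k}\pi_i$ and $M=|\mathbf P|$. With $M\in(0,2\pi)$ as an additional variable, $Y^0$ is given by $\sum_{i>k}\pi_i=0$ and
\begin{equation}\label{shell}
\sqrt{M^2+|\pi_-+\ell|^2}+\sum_{i\le k}\sqrt{\nu_i^2+|\pi_i|^2}=\sum_{i>k}\sqrt{\mu_i^2+|\pi_i|^2}+q_H .
\end{equation}
The first term equals $\sqrt{M^2+|\pi_-|^2}+\mathrm{Re}(\bar c\,\ell)$, where
\[
c=\frac{2\pi_-+\ell}{\sqrt{M^2+|\pi_-+\ell|^2}+\sqrt{M^2+|\pi_-|^2}} .
\]
The shear $a_l'=a_l-ca^0_l$, $b_l'=b_l-cb_l^0$ leaves $\ell$, and hence $c$, unchanged. It is therefore an equivariant diffeomorphism. Substitution gives $q_H'=q_H-\mathrm{Re}(\bar c\,\ell)$, so \eqref{shell} becomes
\[
M+\sum_{i\le k}\nu_i+W_-=\sum_{i>k}\mu_i+W_++q'_H .
\]
Here $W_+$ is a function on $\{\sum_{i>k}\pi_i=0\}\cong\CC^{n-1-k}$, and $W_-$ is a function of $(\pi_1,\dots,\pi_k)\in\CC^k$ with parameter $M$. Both are invariant, convex and proper, with a non-degenerate minimum $0$ at the origin. After a linear normalisation of their quadratic parts, Lemma \ref{morse} with no negative directions turns each of them into a squared norm. On diagonalising $q'_H$ we arrive at $M+2\pi k=\mu_*+|z|^2-|w|^2$ with $z\in\CC^{N_+}$ and $w\in\CC^{N_-}$. \hfill$\Box$

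\section{The phase space of $n$ particles and $g$ handles}

\subsection{The decoupling theorem}

\begin{theorem}\label{main}
Let $g\ge0$, $n\ge1$ and $0\le k\le n-1$, with arbitrary masses $\mu_i\in(0,2\pi)$ and spins $s_i\in\RR$.
\begin{enumerate}
\item There is an equivariant diffeomorphism $\Theta:G\times_K\cN_k\to Q_k$ under which $\bp_{tot}$ becomes the momentum \eqref{model}.
\item There is a symplectomorphism $\cP_k\to\cF_k$ which takes $\bp_{tot}$ and $\bj_{tot}$ to the sums \eqref{free}. In particular, it takes the time evolution to free motion.
\item Up to symplectomorphisms preserving $\bp_{tot}$ and $\bj_{tot}$, the space $\cP_k$ depends on the masses and spins only through $\mu_*$ and $s_*$.
\end{enumerate}
\end{theorem}

For two particles in the band $k=0$, the map is a reparametrisation of the relative rapidity $\xi\mapsto\xi'$, determined by
\[
\cos\tfrac\mu2=\cos\tfrac{\mu_1}2\cos\tfrac{\mu_2}2-\sin\tfrac{\mu_1}2\sin\tfrac{\mu_2}2\cosh\xi,\qquad
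\mu^2=\mu_1^2+\mu_2^2+2\mu_1\mu_2\cosh\xi' .
\]
In general one cannot proceed by adding one constituent at a time, because the partial products in \eqref{utot} need not be elliptic. We therefore treat the whole surface at once.

\subsection{Flat connections from holomorphic data}

In this subsection and the next, $n$ and $k$ are arbitrary unless stated otherwise. Let $S$ be a closed Riemann surface of genus $g$ with an area form $\sigma$ of total area one. Let $\dot S$ be the complement of points $x_1,\dots,x_n,x_\infty$, and fix a base point $x_0$ near $x_\infty$. Then $Q_k$ is the set of homomorphisms $\rho:\pi_1(\dot S,x_0)\to G$ which send a positive loop around $x_i$ to the class of $R(\mu_i)$, and a positive loop around $x_\infty$ to the class of $R(-\mu)$ for some $\mu\in I_k$.

We write a connection on $\dot S$ as
\begin{equation}\label{conn}
A=\begin{pmatrix}i\alpha/2&\eta\\ \bar\eta&-i\alpha/2\end{pmatrix},\qquad\eta=\phi+\bar\psi,
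\end{equation}
with $\alpha$ real and $\phi,\psi$ of type $(1,0)$. If $A$ is flat, then $A=F^{-1}dF$ for a map $F$ from the universal cover to $G$. It satisfies $F(\gamma x)=\rho(\gamma)F(x)$, where $\rho$ is the holonomy. Replacing $F$ by $FR(\chi)$ changes $(\alpha,\eta)$ to $(\alpha+d\chi,e^{-i\chi}\eta)$.

Flatness means $d\alpha=2i\eta\wedge\bar\eta$ and $(d+i\alpha)\eta=0$. The equivariant map $f=Fo$ to $\HH$ is harmonic if also $(d+i\alpha){*\eta}=0$, where $*dx=dy$ in a local coordinate $x+iy$. With $|\phi|^2=2i\phi\wedge\bar\phi$, these conditions are Hitchin's equations
\begin{equation}\label{hitchin}
d\alpha=|\phi|^2-|\psi|^2,\qquad(d+i\alpha)\phi=0,\qquad(d-i\alpha)\psi=0 .
\end{equation}

Let $\Gamma_x$ be the Green function with $d{*d}\Gamma_x=\delta_x-\sigma$ and mean zero, and put
\[
U_\mu=\sum_i\mu_i\Gamma_{x_i}-\mu\Gamma_{x_\infty},\qquad\text{so that}\quad d{*d}U_\mu=(\mu-\mu_*)\sigma\ \text{ on }\dot S .
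\]
For a real harmonic one-form $\theta$ on $S$ and a function $v$ we make the ansatz
\begin{equation}\label{ansatz}
\alpha=\theta+{*d}(U_\mu+v),\qquad\phi=e^{U_\mu+v}\phi_0,\qquad\psi=e^{-U_\mu-v}\psi_0 .
\end{equation}
The last two equations in \eqref{hitchin} become $(d+i\theta)\phi_0=0$ and $(d-i\theta)\psi_0=0$. Let $L_\theta$ be the trivial line bundle with holomorphic structure $\bar\partial+i\theta^{0,1}$, and let $\mathcal K$ be the canonical bundle. We take $\phi_0$ and $\psi_0$ in the spaces
\[
V^+_\theta=H^0\big(\mathcal K\otimes L_\theta(x_1+\dots+x_n-kx_\infty)\big),\qquad
V^-_\theta=H^0\big(\mathcal K\otimes L_\theta^{-1}((k+1)x_\infty)\big).
\]
The two line bundles have degrees
\begin{equation}\label{degrees}
d_+=2g-2+n-k,\qquad d_-=2g-1+k .
\end{equation}
Both exceed $2g-2$ precisely when $0\le k\le n-1$. In that case the Riemann-Roch theorem shows that $V^\pm$ are smooth vector bundles of rank $N_\pm$ over the space $\RR^{2g}$ of harmonic forms.

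Define the densities $D_+=e^{2U_\mu}|\phi_0|^2$ and $D_-=e^{-2U_\mu}|\psi_0|^2$, and the norms $\|\phi_0\|^2=\int D_+$ and $\|\psi_0\|^2=\int D_-$. At distance $r$ from $x_i$ the densities are $O(r^{\mu_i/\pi-2})$ and $O(r^{-\mu_i/\pi})$. Near $x_\infty$ they are $O(r^{2k-\mu/\pi})$ and $O(r^{\mu/\pi-2k-2})$. All four exponents exceed $-2$. Locally in $\mu$ there is thus a $p\in(1,2)$ for which $D_\pm$ lie in $L^p$ and depend smoothly on the data.

By Lemma \ref{scalar} there are a unique $v\in W^{2,p}(S)\subset C^0(S)$ and a unique number $\kappa=\kappa(\mu,\theta,\phi_0,\psi_0)$ with
\begin{equation}\label{sinh}
d{*d}v=e^{2v}D_+-e^{-2v}D_--\kappa\sigma,\qquad\int v\,\sigma=0 .
\end{equation}
Both depend smoothly on $D_\pm$. By elliptic regularity, $v$ is jointly smooth in the point of $\dot S$ and in any smooth parameters. The first equation in \eqref{hitchin} holds exactly on the set
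\[
\cY_k=\{(\mu,\theta,\phi_0,\psi_0):\ \mu\in I_k,\ \kappa=\mu-\mu_*\}.
\]
We let $R(t)$ act on $\cY_k$ by $(\phi_0,\psi_0)\mapsto(e^{it}\phi_0,e^{-it}\psi_0)$.

\begin{lemma}\label{kappa}
For fixed $\mu$ and $\theta$, the function $\kappa$ has the following properties.
\begin{enumerate}
\item $\kappa-\|\phi_0\|^2+\|\psi_0\|^2$ vanishes to fourth order at the origin.
\item $\frac d{dt}\kappa(e^t\phi_0,e^{-t}\psi_0)>0$ unless $\phi_0=\psi_0=0$.
\item If $\|\phi_0\|\,\|\psi_0\|$ stays bounded, then $\kappa\to+\infty$ as $\|\phi_0\|\to\infty$, and $\kappa\to-\infty$ as $\|\psi_0\|\to\infty$.
\end{enumerate}
\end{lemma}

{\bf Proof:} 1. Integrating \eqref{sinh} gives $\kappa=\int(e^{2v}D_+-e^{-2v}D_-)$, and $v$ vanishes to second order at the origin.

2. Put $D=e^{2v}D_++e^{-2v}D_-$ and $v'=1+\dot v$. Differentiating \eqref{sinh} gives $d{*d}v'=2Dv'-\dot\kappa\sigma$. We multiply by $v'$, integrate, and use $\int v'\sigma=1$ to find
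\[
\dot\kappa=\int dv'\wedge{*dv'}+2\int Dv'^2 .
\]
This vanishes only if $v'=1$ and $D=0$.

3. Let $T=\|\phi_0\|\ge2$, and suppose that $T\|\psi_0\|\le C$ and $\kappa\le C$. We must bound $T$. Compare $v$ with the constant function $-\log T$ in the variational principle of Lemma \ref{scalar}. This gives
\[
\|dv\|_{L^2}^2+\int e^{2v}D_+\le1+C^2+2C\log T .
\]
The probability densities $D_+/T^2$ are bounded in $L^p$, because $V^+_\theta$ has finite dimension. The inequalities of Jensen, H\"older and Sobolev therefore give
\[
\int e^{2v}D_+\ge T^2\exp\Big(2\int vD_+/T^2\Big)\ge T^2\exp\big(-C'\|dv\|_{L^2}\big).
\]
The two estimates are incompatible for large $T$. The other limit follows by exchanging $D_+$ with $D_-$ and $(v,\kappa)$ with $(-v,-\kappa)$. \hfill$\Box$

Suppose now that $0\le k\le n-1$. Choose orthonormal frames of $V^\pm$ over the contractible base $I_k\times\RR^{2g}$, and let $z$ and $\bar w$ be the components of $\phi_0$ and $\psi_0$. By Lemmas \ref{kappa} and \ref{morse}, an equivariant diffeomorphism which fixes $(\mu,\theta)$ turns $\kappa$ into $|z|^2-|w|^2$. It turns $\cY_k$ into the graph of $\mu=\mu_*+|z|^2-|w|^2$. So $\cY_k$ is a smooth manifold, and
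\begin{equation}\label{YN}
\cY_k\cong\cN_k\quad\text{by a $K$-equivariant diffeomorphism which preserves $\mu$.}
\end{equation}

\subsection{The holonomy map}

For $y\in\cY_k$ let $F_y$ be the developing map which equals $1$ at a fixed lift of $x_0$, and let $\rho_y$ be its holonomy. The action of $R(t)$ conjugates $A$, and hence $\rho_y$, by $R(t)$. At a fixed value $\mu\ne\mu_*$, the next result is a form of the correspondence used in \cite{Mondello}.

\begin{proposition}\label{hol}
For every $k$, the formula $\Hol[h,y]=h\rho_yh^{-1}$ defines a continuous equivariant bijection $G\times_K\cY_k\to Q_k$ which preserves $\mu$. For $0\le k\le n-1$ it is a diffeomorphism.
\end{proposition}

{\bf Proof:} Let $c_r$ be the circle of radius $r$ about a puncture, in a local coordinate $re^{i\vartheta}$. For any flat connection \eqref{conn}, the holonomy around $c_r$ starting at $x$ is $F(x)^{-1}\rho(m)F(x)$, where $m$ is the corresponding peripheral element. Gauging away $\alpha$ along the circle shows that
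\begin{equation}\label{circle}
F(x)^{-1}\rho(m)F(x)=\varepsilon\,R\Big(\oint_{c_r}\alpha\Big),\qquad\mathrm{dist}(\varepsilon,1)\le C\oint_{c_r}|\eta| ,
\end{equation}
for a left invariant metric on $G$.

\emph{1. The image lies in $Q_k$.} For $y\in\cY_k$ we have $|\eta|=O(r^{\delta-1})$ with $\delta>0$. Since $d{*d}v$ is integrable on $S$, we also have $\oint{*dv}\to0$. Hence $\oint\alpha$ tends to $\mu_i$ at $x_i$ and to $-\mu$ at $x_\infty$. By \eqref{circle} and the continuity of the angle on the open set of elliptic elements, $\rho_y(m)$ lies in the required class. The continuity of the fixed point shows in addition that $f(x)$ tends to the fixed point of $\rho_y(m)$ as $r\to0$. The map $\Hol$ is continuous, and smooth if $0\le k\le n-1$, because it only involves $A$ along finitely many loops in $\dot S$.

\emph{2. Injectivity.} Suppose that $[h_1,y_1]$ and $[h_2,y_2]$ have the same image $\rho$, and put $F_j=h_jF_{y_j}$. The squared distance between the harmonic maps $f_1$ and $f_2$ is a subharmonic function on $\dot S$ \cite{SY}. By step 1 it tends to zero at the punctures, so $f_1=f_2$. Thus $F_2=F_1R(\chi)$, and $\chi$ is single-valued on $\dot S$ because $K\cong\RR$. The value of $\mu$ is determined by $\rho$, so
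\begin{equation}\label{gauge}
d\chi=\theta_2-\theta_1+{*d}(v_2-v_1).
\end{equation}
It follows that $v_2-v_1$ is bounded and harmonic on $\dot S$. It is therefore constant, and zero by its normalisation. Then $\theta_2-\theta_1$ has no periods and vanishes, and $\chi$ is constant. This means $[h_1,y_1]=[h_2,y_2]$.

\emph{3. Surjectivity.} We use Corlette's theorem \cite{Corlette}: if the fundamental group of a complete manifold acts on $\HH$ without a fixed point at infinity, and there is an equivariant map of finite energy, then there is a harmonic one of finite energy. Give $\dot S$ a complete conformal metric and let $\rho\in Q_k$. There is no fixed point at infinity, since $u_{tot}$ is elliptic. An equivariant map which is locally constant near the punctures has finite energy. So there is a harmonic map $f$ of finite energy. As $K$ is contractible, $f$ lifts to an equivariant map $F$ to $G$. We obtain a solution of \eqref{hitchin} with $\int(|\phi|^2+|\psi|^2)<\infty$.

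Since $d\alpha$ is integrable, $\oint_{c_r}\alpha$ converges at each puncture. Finite energy gives a sequence of radii along which $\oint|\eta|\to0$. Elliptic classes are closed and meet $K$ once, so \eqref{circle} shows that the limits are $\mu_i$ at $x_i$ and $-\mu$ at $x_\infty$. By Stokes' theorem, the integrable form
\[
\Omega=|\phi|^2-|\psi|^2-(\mu-\mu_*)\sigma
\]
has integral zero. Let $v$ be the distributional solution of $d{*d}v=\Omega$ on $S$ with mean zero. It is smooth on $\dot S$. Since $\Omega\in L^1$, the function $e^{|v|}$ lies in $L^a$ for every $a<\infty$, by the estimate of Brezis and Merle \cite{BM}.

The form $\alpha-{*d}(U_\mu+v)$ is closed on $\dot S$ and has no periods around the punctures. It thus equals $\theta+d\chi$ with $\theta$ harmonic on $S$. After gauging away $\chi$ we have \eqref{ansatz}, with $\phi_0$ and $\psi_0$ holomorphic on $\dot S$.

It remains to bound their poles. By H\"older's inequality, $D_+=e^{-2v}|\phi|^2$ lies in $L^a$ for every $a<1$. Near a puncture $D_+$ is comparable to $r^{2b}|\varphi|^2$. Here $\varphi$ is the holomorphic function representing $\phi_0$, and $b$ is $\mu_i/2\pi$ or $-\mu/2\pi$. The mean value inequality for $|\varphi|^{2a}$ on discs of radius $r/2$ gives $|\varphi|\le C_ar^{-b-1/a}$. Letting $a\to1$, we see that $\varphi$ is meromorphic of order at least $-b-1$. As $b\notin\ZZ$, the order is at least $-1$ at $x_i$ and at least $k$ at $x_\infty$. So $\phi_0\in V^+_\theta$, and the same argument with $-b$ gives $\psi_0\in V^-_\theta$.

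Now $D_\pm\in L^p$, so $\Omega\in L^{p'}$ for $1<p'<p$. Hence $v$ is continuous, and then it lies in $W^{2,p}$. It solves \eqref{sinh} with $\kappa=\mu-\mu_*$, which shows that $\rho$ is in the image.

\emph{4. The differential.} Let $0\le k\le n-1$. Both manifolds have dimension $6g+2n$, so it suffices to show that the differential is injective. Consider a variation of $(h,y)$ with $\dot\rho=0$, and put $F=hF_y$. Then $\dot\mu=0$, and $\xi=F^{-1}\dot F$ is a single-valued function on $\dot S$ with
\[
d\xi=\dot A-[A,\xi].
\]
We have $|\dot\eta|=O(r^{\delta-1})$ and $\dot\alpha=\dot\theta+{*d}\dot v$. Moreover $d\dot v\in L^{2p/(2-p)}$, and this exponent exceeds two. So $\iint|\dot A|\,dr\,d\vartheta<\infty$ near each puncture. Hence $|\dot A|$ is integrable along some ray, and $\oint|\dot A|\to0$ along some sequence of circles shrinking to the puncture. In a $K$-invariant norm, $|d|\xi||\le|\dot A|+C|\eta||\xi|$. Gronwall's inequality bounds $\xi$ first on the ray and then, uniformly, on these circles.

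The off-diagonal entry $\zeta$ of $\xi$ represents the Jacobi field $\dot f$. Since $\HH$ has negative curvature, the Jacobi equation gives
\[
\Delta|\zeta|^2\ge2|(d+i\alpha)\zeta|^2 .
\]
By the maximum principle between the circles, $|\zeta|^2$ is bounded. A bounded subharmonic function on $\dot S$ is constant, so $(d+i\alpha)\zeta=0$. Transport around a small circle about $x_\infty$ multiplies $\zeta$ by $e^{-i\oint\alpha}\ne1$. Therefore $\zeta=0$.

We are left with $\dot\alpha=d\chi$ and $\dot\eta=-i\chi\eta$ for a real function $\chi$. The argument following \eqref{gauge} gives $\dot v=0$, $\dot\theta=0$ and $d\chi=0$. The variation is thus tangent to a $K$-orbit, and vanishes in $G\times_K\cY_k$. \hfill$\Box$

{\bf Proof of Theorem \ref{main}:} By \eqref{YN} and Proposition \ref{hol}, there is an equivariant diffeomorphism $G\times_K\cN_k\to Q_k$ which preserves $\mu$. Lemma \ref{straight}, applied to the direction of $\bp_{tot}$, corrects it to the map $\Theta$ of part 1. Together with Proposition \ref{freenf} this gives an equivariant diffeomorphism $Q_k\to Q_k^0$ taking $\bp_{tot}$ to $\mathbf P$. Lemma \ref{lift} lifts it to the symplectomorphism of part 2. Part 3 follows from part 1 and the same lemma, since the model involves the masses only through $\mu_*$. \hfill$\Box$

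\subsection{The remaining bands}

The range of $k$ in Theorem \ref{main} cannot be enlarged. The obstruction comes from the symmetric products which appear in \cite{Hitchin,Mondello}.

\begin{theorem}\label{sharp}
Let $n\ge0$ and $k\notin\{0,\dots,n-1\}$. Then $\cP_k$ is non-empty if and only if $1-2g\le k\le n+2g-2$. In that case every level set of $\bp_{tot}$ in $\cP_k$ has infinite-dimensional rational homology. Consequently no homeomorphism takes $(\cP_k,\bp_{tot})$ to the sector $0<|\mathbf P|<2\pi$, $P^0>0$, of any finite system of free particles and handles.
\end{theorem}

{\bf Proof:} We treat $k\ge n$. The case $k\le-1$ is the same with $\phi_0$ and $\psi_0$ exchanged and $d_-$ in place of $d_+$.

Fix $\mu\in I_k$. Then $\kappa=\mu-\mu_*>0$ on $\cY_k$, so $\phi_0\ne0$. If $d_+<0$ this is impossible, and the band is empty. Otherwise $0\le d_+\le2g-2$, and $V^-$ is a vector bundle of rank $g+k$.

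Let $Y_\mu=u_{tot}^{-1}(R(\mu))\subset Q$. A point of $Y_\mu$ fixed by a non-central rotation would have all its holonomies in $K$, which forces $\mu=\mu_*$. So the circle $K/\langle R(2\pi)\rangle$ acts freely on $Y_\mu$. The image of $du_{tot}$ is the annihilator of the Lie algebra of the stabiliser \cite{AMM}, so $u_{tot}$ is a submersion along $Y_\mu$. Hence $\cZ_\mu=Y_\mu/K$ is a manifold of dimension $6g+2n-4$.

By Lemma \ref{kappa}, each curve $(e^t\phi_0,e^{-t}\psi_0)$ with $\phi_0\ne0$ meets $\{\kappa=\mu-\mu_*\}$ exactly once, at a value of $t$ which depends continuously on the data. Proposition \ref{hol} thus gives a continuous bijection
\[
\{(\theta,\phi_0,\psi_0):\phi_0\ne0\}/\CC^*\longrightarrow\cZ_\mu,
\]
where $\CC^*$ acts on $\phi_0$ and $\psi_0$ with opposite weights. The left side is a complex vector bundle of rank $g+k$ over the space $\widetilde S$ of pairs $(\theta,\mathrm{div}\,\phi_0)$. The map $\theta\mapsto L_\theta$ is the universal covering of the Jacobian. So $\widetilde S$ is a regular covering of $\mathrm{Sym}^{d_+}S$ with group $\Lambda=H^1(S,2\pi\ZZ)\cong\ZZ^{2g}$. The left side is then a manifold of dimension $2d_++2(g+k)=6g+2n-4$, and the bijection is a homeomorphism by invariance of domain. On $\cZ_\mu$, the group $\Lambda$ acts by multiplying the holonomies of the handles by central elements. This follows from the gauge transformation $FR(\chi)$ with $d\chi\in\Lambda$.

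The Euler characteristic of $\mathrm{Sym}^{d_+}S$ is $(-1)^{d_+}\binom{2g-2}{d_+}\ne0$ \cite{Macdonald}. The cellular chains of $\widetilde S$ form a finite complex of free modules over the integral domain $\mathbb Q[\Lambda]$, and the alternating sum of their ranks is this number. So some homology group has positive rank over $\mathbb Q[\Lambda]$. As $g\ge1$, we conclude that
\begin{equation}\label{faithful}
H_*(\cZ_\mu,\mathbb Q)\ \text{is infinite-dimensional, and $\Lambda$ acts on it faithfully.}
\end{equation}
If $Y_\mu$ had finite-dimensional homology, the Gysin sequence and induction on the degree would give the same for $\cZ_\mu$. So it does not. Each level set of $\bp_{tot}$ is a Lorentz transform of an affine bundle over some $Y_\mu$. The level sets of the momentum of a free system are semi-algebraic, and therefore have finite-dimensional homology. \hfill$\Box$

For $n=0$ every band is covered by this theorem. A universe which contains only handles is never free, but a single particle, of any mass, makes the sector $\cP_0$ free in every genus.

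\section{The action of the mapping class group}

By (B), pure mapping classes act by symplectomorphisms which preserve the conserved quantities. In \cite{MS3}, Dehn twists were written as unit time flows of explicit Hamiltonians for groups whose exponential map is onto. This does not hold for $G$. We can now decide on which bands all pure mapping classes have smooth, globally defined generators.

Call a transformation of $\cP_k$ \emph{internally generated} if it is the time one map of a smooth Hamiltonian $H_t$, $0\le t\le1$, with $\{H_t,\bp_{tot}\}=\{H_t,\bj_{tot}\}=0$.

\begin{theorem}\label{mcg}
\begin{enumerate}
\item For $0\le k\le n-1$, every pure mapping class is internally generated on $\cP_k$.
\item On every other non-empty band, no pure mapping class which acts non-trivially on $H_1(S,\ZZ)$ is internally generated.
\end{enumerate}
\end{theorem}

{\bf Proof:} 1. Represent the class by a diffeomorphism $\gamma$ of $S$ which is the identity near the $x_i$ and on a disc containing $x_\infty$ and $x_0$. We also write $\gamma$ for its action $\rho\mapsto\rho\circ\gamma_*$ on $Q_k$ and on $\cP_k$. The construction of $\Theta$ involves four choices:
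\begin{enumerate}
\item[(a)] the complex structure and the area form;
\item[(b)] a basis of $H^1(S,\RR)$;
\item[(c)] orthonormal frames of $V^\pm$;
\item[(d)] an admissible vector field in Lemma \ref{morse}.
\end{enumerate}
Pulling all of them back by $\gamma$ replaces $\Theta$ by $\gamma\circ\Theta$.

The two sets of choices can be joined by a smooth path. For (a), interpolate compatible metrics and the area forms linearly; this keeps the complex structure fixed near the punctures. For (b), note that $\gamma$ acts with determinant one. For (c), the unitary groups are connected and the base is contractible. For (d), the admissible fields form a convex set and can be patched along the path. The Green functions, the bundles $V^\pm$ and the solution of \eqref{sinh} vary smoothly along the path. We obtain a smooth family $\Theta_t$ from $\Theta$ to $\gamma\circ\Theta$, each member of which satisfies part 1 of Theorem \ref{main}. So $\Theta_t\circ\Theta^{-1}$ is an isotopy of $Q_k$ from the identity to $\gamma$, which commutes with $G$ and preserves $\bp_{tot}$.

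Let $X_t$ be its generating vector field, regarded as a fibrewise linear function on the twisted cotangent bundle \eqref{twist}. This function is $G$-invariant and $X_t\bp_{tot}=0$, so it Poisson commutes with all six charges. With the appropriate sign, its flow covers the isotopy. The flow is affine on the fibres and hence exists up to time one. Let $\Phi$ be the time one map.

The symplectomorphism $\gamma\circ\Phi^{-1}$ covers the identity of $Q_k$. It therefore commutes with the flows of functions on $Q_k$, and so is the translation by a closed one-form $\tau$. Since it preserves $\bj_{tot}$, the form $\tau$ vanishes along $G$-orbits.

We claim that $\tau$ is exact. The space $Q_k$ has the homotopy type of $\cN_k$. If $\mu_*\in I_k$, then $\cN_k$ is star-shaped. If $\mu_*\le2\pi k$, the coordinates $(\theta,\mu,z/|z|,w)$ show that it retracts onto a sphere $S^{2N_+-1}$ in $\{w=0\}$. If $\mu_*\ge2\pi(k+1)$, the same holds with $z$ and $w$ exchanged. In all cases the first homology is zero or generated by a $K$-orbit, which proves the claim.

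So $\tau$ is the differential of a $G$-invariant function on $Q_k$. This function Poisson commutes with the charges and, up to sign, generates the translation. Concatenating the two flows gives $\gamma$.

2. An internally generated $\gamma$ is isotopic to the identity through maps which preserve $\bp_{tot}$ and commute with $K$. The quotient by $K$ of a level set $\{\bp_{tot}=(\mu-2\pi k)o\}$ is an affine bundle over $\cZ_\mu$. Hence $\gamma$ acts trivially on $H_*(\cZ_\mu,\mathbb Q)$. But $\gamma$ conjugates the action of $\lambda\in\Lambda$ into that of $\gamma^*\lambda$. By \eqref{faithful}, $\gamma^*\lambda=\lambda$ for all $\lambda$, so $\gamma$ acts trivially on $H_1(S,\ZZ)$. \hfill$\Box$

\section{Conclusion and outlook}

We have shown that the bracket, the angular momentum and the momentum of an open universe with at least one particle can be decoupled simultaneously and globally. As a Hamiltonian system with Poincar\'e symmetry, the physical sector $\cP_0$ is a free system whose total mass is cut off at $2\pi$. Among the bands with elliptic holonomy at infinity, this description holds exactly where both degrees \eqref{degrees} exceed $2g-2$.

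The normal form also shows the role of the threshold $\mu_*$. Without handles, $N_-=0$ in the physical sector, and the total mass is at least $\mu_*$. Each handle adds one complex direction which raises the mass, one which lowers it, and two real directions which do not affect it.

The equivalence does not remove the topological interaction. It does not identify the momenta of the individual constituents with their free counterparts, and it depends on auxiliary choices, among them a complex structure. The interaction survives in the action of the mapping class group, which by Theorem \ref{mcg} becomes a group of Hamiltonian symmetries of the free system.

We have not treated parabolic or hyperbolic holonomy at infinity, nor the relation to the metric formulation. Our last step uses the cotangent bundle structure, which is special to vanishing cosmological constant. For a negative cosmological constant one would need a version of $\Theta$ which also respects the symplectic geometry of flat Lorentz connections. We leave this open.

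\appendix
\section{Two analytic lemmas}

The first lemma is a standard application of the direct method. We include the proof because we need it at $D_\pm=0$ and for singular densities.

\begin{lemma}\label{scalar}
Let $1<p<2$. For non-negative two-forms $D_\pm\in L^p(S)$, equation \eqref{sinh} has a unique solution $(v,\kappa)\in W^{2,p}(S)\times\RR$, and it depends smoothly on $D_\pm$. The function $v$ minimises $\cE(v')-\kappa\int v'\sigma$ over $v'\in W^{1,2}(S)$, where
\[
\cE(v')=\frac12\int\big(dv'\wedge{*dv'}+e^{2v'}D_++e^{-2v'}D_-\big).
\]
\end{lemma}

{\bf Proof:} By Trudinger's inequality, $e^{|v'|}$ lies in every $L^a$ with $a<\infty$, so $\cE$ is finite. On functions of mean zero it is strictly convex and coercive, and it is weakly lower semicontinuous by Fatou's lemma. It therefore has a unique minimiser there, which solves \eqref{sinh} weakly with Lagrange multiplier $\kappa$. The right side of \eqref{sinh} lies in $L^{p'}$ for $1<p'<p$. Hence $v$ is continuous, and then $v\in W^{2,p}$. Any solution is a critical point of the convex functional $\cE-\kappa\int(\cdot)\sigma$. This gives uniqueness and the variational principle.

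The equation is smooth in $(v,\kappa,D_\pm)$, since $W^{2,p}\subset C^0$. With $D=e^{2v}D_++e^{-2v}D_-\ge0$, its linearisation is
\[
(v',\kappa')\mapsto d{*d}v'-2Dv'+\kappa'\sigma,\qquad\int v'\sigma=0 .
\]
This is a compact perturbation of an isomorphism onto $L^p$, and pairing with $v'$ shows that it is injective. The implicit function theorem gives the smooth dependence. \hfill$\Box$

The second lemma is a global Morse lemma with parameters, proved by Moser's deformation method \cite{Moser}.

\begin{lemma}\label{morse}
Let $B$ be a manifold, and let $\kappa$ be a smooth function on $B\times\CC^{N_+}\times\CC^{N_-}$ which is invariant under $(z,w)\mapsto(e^{it}z,e^{it}w)$. Put $q=|z|^2-|w|^2$, and let $Z$ be the generator of $(z,w)\mapsto(e^tz,e^{-t}w)$. Suppose that on each fibre
\begin{enumerate}
\item $\kappa-q$ vanishes to third order at the origin;
\item $Z\kappa>0$ away from the origin;
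\item for bounded $|z||w|$, we have $\kappa\to+\infty$ as $|z|\to\infty$ and $\kappa\to-\infty$ as $|w|\to\infty$.
\end{enumerate}
Then there is an equivariant diffeomorphism $\Psi$, covering the identity of $B$, with $\kappa\circ\Psi=q$.
\end{lemma}

{\bf Proof:} The functions $\kappa_s=(1-s)q+s\kappa$, $0\le s\le1$, have the same three properties, the third uniformly in $s$. Call a smooth, invariant, vertical vector field $V_s$ \emph{admissible} if
\[
V_s\kappa_s=q-\kappa
\]
and if, in each fibre, $V_s$ is a multiple of $Z$ outside a bounded set independent of $s$.

Away from the zero section, $(q-\kappa)Z/(Z\kappa_s)$ solves this equation. Near the zero section, the fibre derivatives of $\kappa_s$ are fibre coordinates, so Hadamard's lemma gives smooth local solutions. The equation is affine in $V_s$. A partition of unity and an average over the circle therefore yield an admissible field, and convex combinations of admissible fields are admissible.

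A trajectory of $V_s$ stays in one fibre, and $\kappa_s$ is constant along it. Outside a bounded set $|z||w|$ is constant as well, so this product stays bounded. By the third property the trajectory is bounded. The flow thus exists for $0\le s\le1$, forwards and backwards, and its time one map is the required $\Psi$. \hfill$\Box$

\end{document}
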